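\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
\Large{Superlinearly many mutually touching infinite cylinders}\\[5mm]
\normalsize{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We show that for all large $d$ there are at least $d^{6/5}/160$ congruent
infinite circular cylinders in $\R^d$ that touch each other pairwise. The best
previous lower bound was $2d-2$, and the count of parameters that suggests
Littlewood's seven in $\R^3$ suggests only about $(2+\sqrt3)d$ in $\R^d$. The
axes are described by a Gram matrix of low rank, chosen so that almost all
distance equations hold identically. The remaining equations are matched with
the same number of unknowns, and an exact real solution is obtained from the
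Poincar\'e--Miranda theorem. No computer calculation is used. A separate
construction gives $3d-6$ cylinders, which improves the known bound in every
dimension $d\ge5$.
\end{abstract}

\noindent\emph{Keywords:} touching cylinders, equidistant lines, Gram matrix,
Poincar\'e--Miranda theorem

\section{Littlewood's problem on touching infinite cylinders in higher dimensions}

Littlewood \cite[Problem 7]{Littlewood} asked whether seven congruent infinite
circular cylinders in $\R^3$ can touch pairwise. He arrived at the number seven
by counting constants. In $\R^d$, a cylinder is the set of points within a given
distance of a line, its axis. Two cylinders of diameter $1$ touch exactly when
their axes are at distance $1$. We write $N(d)$ for the largest number of lines
in $\R^d$ with all pairwise distances equal to $1$.

The case $d=3$ is settled. Boz\'oki, Lee and R\'onyai \cite{BLR} found seven
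cylinders by solving a polynomial system and certifying its roots. Bezdek's
upper bound $24$ \cite{Bezdek} was lowered to $18$ by Koizumi \cite{Koizumi},
to $10$ by Dillon, Koizumi and Luo \cite{DKL}, and to $9$ by H\"ofer
\cite{Hofer}. Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c and Spomer \cite{KLMRS}
have given a computer-assisted proof of $N(3)=7$.

The question for $d>3$ was raised at the end of \cite{BLR}. As far as we know,
the best general bounds are
\[
2d-2\le N(d)\le 4d\cdot 7^{2d-3}.
\]
The lower bound is from \cite{DKL}, where pairs of parallel lines in a plane
are placed over the vertices of a regular simplex. The upper bound is due to
Solymosi and Zahl \cite{SZ}. Li \cite{Li1,Li2} studied equidistant affine
subspaces of any dimension, and asked for the order of growth
\cite[Question 10.1]{Li1}. As noted in \cite{SZ}, counting constants leads one
to expect $n$ lines when
\begin{equation}\label{eq:count}
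(2d-2)n\ge\binom n2+\binom{d+1}2 ,
\end{equation}
and the largest such $n$ is $(2+\sqrt3+o(1))d$. We prove that $N(d)$ is not of
linear order.

\begin{theorem}\label{thm:main}
Let $K,M,m\ge2$ be integers and $d=56KM+Mm+9K^2m^3$. Then there are $KMm$
pairwise nonparallel lines in $\R^d$ with all pairwise distances equal to $1$.
In particular $N(66m^5)\ge m^6$, and
\[
N(d)\ge d^{6/5}/160\qquad\text{for all sufficiently large } d.
\]
\end{theorem}

The last two claims follow by taking $K=m$ and $M=m^4$, since $N$ is
nondecreasing and $66^{6/5}<160$. For small dimensions we have the following
bound, which exceeds $2d-2$ when $d\ge5$.

\begin{theorem}\label{thm:small}
$N(d)\ge 3d-6$ for every $d\ge3$.
\end{theorem}

Both constructions develop the idea of \cite{DKL} that lines which cross in a
plane can be separated in the remaining coordinates. Our use of a fixed point
theorem to obtain exact distances has a precedent in the work of Brass
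\cite{Brass} and of Swanepoel and Villa \cite{SV} on equilateral sets in normed
spaces.

We now write down the equations. Let $X_i(\sigma)=\mathbf p_i+\sigma\mathbf u_i$
be lines with $\|\mathbf u_i\|=1$, and put
$q_c(\sigma,\tau)=\sigma^2+\tau^2-2c\sigma\tau$. For each pair of lines there
are numbers $a,x,y$ and $c=\ip{\mathbf u_i}{\mathbf u_j}$ such that
\begin{equation}\label{eq:quad}
\|X_i(\sigma)-X_j(\tau)\|^2=a+2x\sigma-2y\tau+q_c(\sigma,\tau).
\end{equation}
If $|c|<1$, minimizing in the variables $\sigma+\tau$ and $\sigma-\tau$ gives
\begin{equation}\label{eq:dist}
\dist(X_i,X_j)^2=a-\frac{(x-y)^2}{2(1-c)}-\frac{(x+y)^2}{2(1+c)} .
\end{equation}
We need the right side to be $1$ for all $i\ne j$.

It is convenient to prescribe inner products instead of coordinates. By a
\emph{kernel} we mean a collection of polynomials $C_{ij}(\sigma,\tau)$,
$1\le i,j\le n$, of degree at most one in each variable, with
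$C_{ij}(\sigma,\tau)=C_{ji}(\tau,\sigma)$. We identify a kernel with the
symmetric $2n\times2n$ matrix of its coefficients. If this matrix is positive
semidefinite and has rank at most $r$, then it is a Gram matrix of vectors in
$\R^r$. In that case $C_{ij}(\sigma,\tau)=\ip{V_i(\sigma)}{V_j(\tau)}$ for some
affine maps $V_i:\R\to\R^r$.

\section{Reducing the system by a Gram matrix of low rank}

Fix $K,M,m\ge 2$. The lines are indexed by triples
\[
i=(P,b,\alpha),\qquad 1\le P\le K,\quad 1\le b\le M,\quad 1\le\alpha\le m .
\]
We call $P$ the \emph{family} of the line and $I=(P,b)$ its \emph{class}.
Classes are ordered lexicographically. A second index is always written
$j=(Q,b',\beta)$, with class $J=(Q,b')$, and we put $\Delta=3(\alpha-\beta)$.

The plan is as follows. The lines of one class are separated by $m$ coordinates
$Y$. To save dimensions, the $K$ classes with the same $b$ use the same $m$
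coordinates. This disturbs the distances between those classes. The disturbance
is removed by coordinates $Z$, whose number does not depend on $M$. Everything
else costs a bounded number of coordinates $V$ per class.

There are two small positive parameters, $\eta$ and $\kappa$. First $\eta$ is
chosen small in terms of $K,M,m$, and then $\kappa$ is chosen small in terms of
$K,M,m,\eta$. Constants in $O(\cdot)$ depend only on $K,M,m$. The symbol $o(1)$
denotes a quantity that tends to $0$ as $\kappa\to0$ with $\eta$ fixed. All
estimates are uniform in the unknowns introduced below. Put
\begin{equation}\label{eq:par}
\theta_P=\frac{P}{2K},\qquad h_P=\eta^{-10^{K+1-P}},\qquad T_P=h_P^{-7},\qquad
g_P=\frac1{2\cos^2\theta_P}.
\end{equation}
Thus $h_K=\eta^{-10}$ and $h_P=h_{P+1}^{10}$. Along with $\sigma$ and $\tau$ we
use the variables
\[
t=\kappa\sigma,\qquad t'=\kappa\tau .
\]
An error term in a polynomial in $t,t'$ is understood coefficientwise.

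\subsection{An identity for pairs in different classes}

We start from the planar lines
\[
\xi_i(\sigma)=(0,3\alpha)+\sigma(\cos\vartheta_i,\sin\vartheta_i),\qquad
\vartheta_i=\theta_P+\kappa(h_P^3b+3\alpha).
\]
Let $I\ne J$. Then $s=\sin(\vartheta_i-\vartheta_j)$ is nonzero, because
$h_P^3>3m$ and $\kappa$ is small. Define
\begin{equation}\label{eq:mu}
\mu=\mu_{IJ}=
\begin{cases}
h_P^{-4}(b-b')^{-2}&\text{if }P=Q,\\[1mm]
\kappa^2h_1^2\cos(\theta_P-\theta_Q)/\sin^2(\theta_P-\theta_Q)&\text{if }P\ne Q,
\end{cases}
\end{equation}
and
\begin{align}
L_{ij}(\sigma,\tau)&=\mu\,(s\sigma+\Delta\cos\vartheta_j)(s\tau+\Delta\cos\vartheta_i),
\nonumber\\
W_{ij}(\sigma,\tau)&=1+\|\xi_i(\sigma)-\xi_j(\tau)\|^2+2L_{ij}(\sigma,\tau).
\nonumber
\end{align}
For a real number $p$ define
\begin{equation}\label{eq:S}
S_{ij}(p;\sigma)=\bigl(1+2\mu\cos(\vartheta_i-\vartheta_j)-\mu^2s^2\bigr)
\Bigl(ps\,(s\sigma+\Delta\cos\vartheta_j)+\tfrac12p^2s^2\Bigr).
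\end{equation}
Both $L_{ij}$ and $S_{ij}$ have degree at most $2$ in $\Delta$, and they are
trigonometric polynomials of degree at most $4$ in each of $\vartheta_i$ and
$\vartheta_j$.

\begin{lemma}\label{lem:identity}
Let $I\neq J$, $c=\cos(\vartheta_i-\vartheta_j)-\mu s^2$,
$\sigma_0=-\Delta\cos\vartheta_j/s$ and $\tau_0=-\Delta\cos\vartheta_i/s$. Then
$0<c<1$, and for all real $p,p_1,p_2$,
\begin{align}
W_{ij}(\sigma,\tau)+2S_{ij}(p;\sigma)&=1+q_c(\sigma-\sigma_0+p,\ \tau-\tau_0+cp),
\label{eq:shift}\\
S_{ij}(p_1;\sigma)+S_{ij}(p_2;\sigma)&=S_{ij}(p_1+p_2;\sigma)-(1-c^2)p_1p_2 .
\label{eq:add}
\end{align}
In particular, the minimum of $W_{ij}+2S_{ij}(p;\sigma)$ is $1$ for every $p$.
\end{lemma}

\begin{proof}
We have $c<1$ since $\mu>0$ and $s\ne0$, and $c=\cos(\theta_P-\theta_Q)+o(1)>0$.
Direct substitution gives $\xi_i(\sigma_0)=\xi_j(\tau_0)$, and
$L_{ij}=\mu s^2(\sigma-\sigma_0)(\tau-\tau_0)$. Hence
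$W_{ij}=1+q_c(\sigma-\sigma_0,\tau-\tau_0)$. The first factor in \eqref{eq:S}
equals $(1-c^2)/s^2$, so
\[
S_{ij}(p;\sigma)=(1-c^2)\bigl(p(\sigma-\sigma_0)+\tfrac12p^2\bigr).
\]
This gives \eqref{eq:add}. It also gives \eqref{eq:shift}, because
$q_c(u+p,v+cp)=q_c(u,v)+(1-c^2)(2pu+p^2)$.
\end{proof}

\subsection{The unknowns}

There are three kinds of unknowns, and each ranges over a closed interval.
\begin{enumerate}
\item[(G)] For each class $I=(P,b)$ and each $\alpha<\beta$, an unknown
$G^I_{\alpha\beta}=G^I_{\beta\alpha}$ with
\[
\Bigl|G^I_{\alpha\beta}-\frac{g_P}{1-\Delta^2\cos^2\theta_P}\Bigr|\le\frac1{10m}.
\]
\item[(D)] For each $P$ and each $b<b'$, an unknown
$D_{Pbb'}\in[b-\frac12,b+\frac12]$.
\item[(F)] For each $P<Q$ and all $b,\alpha,\beta$, an unknown
$F_{PQb\alpha\beta}\in[-B,B]$, where $B=10m^2(3K)^4$.
\end{enumerate}
Let $\mathcal B$ be the product of these intervals. We associate a
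configuration of lines with every point of $\mathcal B$.

\subsection{The coordinates}

\emph{The coordinates $Y$.} Put $G^I_{\alpha\alpha}=g_P$. Since
$9\cos^2\theta_P>6.9$ and $g_P\ge\frac12$, the absolute values of the
off-diagonal entries in a row of the $m\times m$ matrix $G^I$ sum to at most
\[
2g_P\sum_{k\ge1}\frac1{5.9k^2}+\frac1{10}<g_P .
\]
So $G^I$ is positive definite. Let $Y_i(\sigma)\in(\R^m)^M$ be the vector whose
$b$-th component is $t\,(G^I)^{1/2}\mathbf e_\alpha$ and whose other components
are zero. Then
\begin{equation}\label{eq:Y}
\ip{Y_i(\sigma)}{Y_j(\tau)}=\delta_{bb'}H_{ij}\,tt',\qquad
H_{ij}=\bigl((G^I)^{1/2}(G^J)^{1/2}\bigr)_{\alpha\beta}.
\end{equation}
Here $|H_{ij}|\le\sqrt{g_Pg_Q}<1$, and $H_{ij}=G^I_{\alpha\beta}$ if $I=J$.

\medskip\noindent
\emph{The coordinates $Z$.} Call the $M$ lines $(P,b,\alpha)$ with given $P$ and
$\alpha$ the \emph{row} $(P,\alpha)$. Each coordinate described below is zero
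outside the rows named in its description.

For every row $(P,\alpha)$ take one coordinate with the value $\eta(t+bT_P)$ on
the line $(P,b,\alpha)$.

Next fix $P<Q$, $\alpha$ and $\beta$. For $i=(P,b,\alpha)$ and $j=(Q,b',\beta)$
put
\begin{equation}\label{eq:pij}
p_{ij}=\frac{\kappa F_{PQb\alpha\beta}}{\eta h_P}.
\end{equation}
Neither $p_{ij}$ nor $\mu_{IJ}$ depends on $b'$. Expanding \eqref{eq:S} as a
trigonometric polynomial in $\vartheta_j$, we can therefore write
\[
-S_{ij}(p_{ij};\sigma)=\sum_{l=1}^9 f_l(b;t)\,\psi_l(b'),
\]
where the $\psi_l(b')$ are $1$ and $\cos k\vartheta_j$, $\sin k\vartheta_j$ for
$1\le k\le4$, and
\[
f_l(b;t)=O\bigl(1/(\eta h_P)\bigr)\,t+o(1)
\]
is affine in $t$, with constant term $o(1)$. For each $l$ let
\[
u(b;t)=\frac{f_l(b;t)}{\eta^2T_Q},\qquad v(b')=\eta^2T_Q\,\psi_l(b'),
\]
and take the following $2m-1$ coordinates:
\begin{itemize}
\item one that equals $u(b;t)$ on the row $(P,\alpha)$ and $v(b')$ on the row
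$(Q,\beta)$;
\item for each $\alpha'\ne\alpha$, one that equals $u(b;t)$ on the row
$(P,\alpha')$;
\item for each $\beta'\ne\beta$, one that equals $v(b')$ on the row
$(Q,\beta')$.
\end{itemize}
The last two kinds make the inner products within a row the same for all rows
of a family.

Let $Z_i(\sigma)$ be the vector of all these coordinates. Their number is
\[
Km+9\binom K2m^2(2m-1)\le 9K^2m^3 .
\]
By construction,
\begin{equation}\label{eq:Z}
\ip{Z_i(\sigma)}{Z_j(\tau)}=
\begin{cases}
-S_{ij}(p_{ij};\sigma)&\text{if }P<Q,\\
\delta_{\alpha\beta}\,\Phi_{Pbb'}(t,t')&\text{if }P=Q,
\end{cases}
\end{equation}
where $\Phi_{Pbb'}$ does not depend on $\alpha$.

Since $h_P\ge h_Q^{10}$ for $P<Q$, the coefficient of $t$ in $u$ is
$O(\eta^{-3}h_Q^{-3})=O(\eta^2)$. The constant term of $u$ is $o(1)$, so it is at
most $\eta^2T_P$ in absolute value. Also $|v|\le\eta^2T_Q$. It follows that
\begin{equation}\label{eq:Phi}
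\Phi_{Pbb'}(t,t')=\eta^2(t+bT_P)(t'+b'T_P)
+\eta^4\bigl(c_0T_P^2+c_1T_Pt+c_2T_Pt'+c_3tt'\bigr)
\end{equation}
with $c_0,c_1,c_2,c_3=O(1)$. Put
\[
E_I(t,t')=g_Ptt'+\Phi_{Pbb}(t,t').
\]
For every line $i$ of the class $I$ this equals
$\ip{Y_i(\sigma)}{Y_i(\tau)}+\ip{Z_i(\sigma)}{Z_i(\tau)}$.

\medskip\noindent
\emph{The coordinates $V$.} Let $\mathcal F\subset\R^m$ be spanned by the
functions
\[
\alpha\mapsto\alpha^k\cos(3l\kappa\alpha),\qquad
\alpha\mapsto\alpha^k\sin(3l\kappa\alpha)\qquad(0\le k\le2,\ 0\le l\le4).
\]
Then $\dim\mathcal F\le27$. Let $\Pi$ be the orthogonal projection onto
$\mathcal F$, and put
\[
A=\Pi+\mathbf w\mathbf w^{\mathsf T},\qquad w_\alpha=\sqrt{1-\Pi_{\alpha\alpha}} .
\]
Thus $A\succeq\Pi$, $A_{\alpha\alpha}=1$ and $|A_{\alpha\beta}|\le1$. For $I<J$
put
\begin{equation}\label{eq:r}
r_{IJ}=
\begin{cases}
T_PD_{Pbb'}/\kappa&\text{if }P=Q,\\
\kappa\eta h_P&\text{if }P<Q,\ b=b',\\
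0&\text{if }P<Q,\ b\ne b'.
\end{cases}
\end{equation}
Define a kernel $C$ by
\begin{align}
C_{ij}&=\ip{\xi_i(\sigma)}{\xi_j(\tau)}+\tfrac12
-\eta^2(1-A_{\alpha\beta})(1+tt')-E_I(t,t')&&(I=J),\label{eq:C1}\\
C_{ij}&=\ip{\xi_i(\sigma)}{\xi_j(\tau)}-L_{ij}(\sigma,\tau)-S_{ij}(r_{IJ};\sigma)
&&(I<J),\label{eq:C2}
\end{align}
and by symmetry for $I>J$.

\begin{lemma}\label{lem:psd}
At every point of $\mathcal B$, the kernel $C$ is positive semidefinite and has
rank at most $56KM$.
\end{lemma}

The lemma is proved in Section~\ref{sec:psd}. It provides affine maps
$V_i:\R\to\R^{56KM}$ with $\ip{V_i(\sigma)}{V_j(\tau)}=C_{ij}(\sigma,\tau)$. Our
lines are
\[
X_i(\sigma)=\bigl(V_i(\sigma),Y_i(\sigma),Z_i(\sigma)\bigr),
\]
and they lie in a space of dimension at most $56KM+Mm+9K^2m^3$.

\subsection{The reduced system}

By \eqref{eq:C1}, $\|X_i(\sigma)\|^2=\|\xi_i(\sigma)\|^2+\frac12$. So the
direction vector of $X_i$ has length $1$. For $I<J$, equation \eqref{eq:C2} gives
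\begin{multline}\label{eq:cross}
\|X_i(\sigma)-X_j(\tau)\|^2=W_{ij}(\sigma,\tau)+2S_{ij}(r_{IJ};\sigma)\\
-2\ip{Y_i(\sigma)}{Y_j(\tau)}-2\ip{Z_i(\sigma)}{Z_j(\tau)} .
\end{multline}
If $P=Q$, $b<b'$ and $\alpha\ne\beta$, the right side is
$W_{ij}+2S_{ij}(r_{IJ};\sigma)$. If $P<Q$ and $b\ne b'$, it is
$W_{ij}+2S_{ij}(p_{ij};\sigma)$. By Lemma~\ref{lem:identity}, in both cases the
lines are nonparallel and at distance exactly $1$, at every point of
$\mathcal B$. The remaining pairs are listed in Table~1.

\begin{center}
\begin{tabular}{|l|l|}
\hline
pairs of lines & equation $\dist(X_i,X_j)=1$\\
\hline
$P=Q$, $b<b'$, $\alpha\ne\beta$ & holds identically\\
$P<Q$, $b\ne b'$ & holds identically\\
\hline
$I=J$, $\alpha<\beta$ & matched with $G^I_{\alpha\beta}$\\
$P=Q$, $b<b'$, $\alpha=\beta$ & matched with $D_{Pbb'}$\\
$P<Q$, $b=b'$ & matched with $F_{PQb\alpha\beta}$\\
\hline
\end{tabular}\\[2mm]
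\textbf{Table 1.} The distance equations and the unknowns
\end{center}

In the fourth case of the table we have $\Delta=0$. Hence $\sigma_0=\tau_0=0$,
and \eqref{eq:cross} becomes
\begin{equation}\label{eq:row}
1+q_c(\sigma+r_{IJ},\tau+cr_{IJ})-2\Phi_{Pbb'}(t,t').
\end{equation}
Here $\vartheta_i-\vartheta_j=\kappa h_P^3(b-b')$, so neither $c$ nor any other
part of \eqref{eq:row} depends on $\alpha$. The $m$ equations matched with
$D_{Pbb'}$ are therefore one and the same equation. We are left with exactly one
equation for each unknown.

\section{Verification of the solution}

Two things remain to be checked: that the Gram matrix is realized by real
vectors, and that the reduced system has a root in $\mathcal B$.

\subsection{Positive semidefiniteness}\label{sec:psd}

\begin{proof}[Proof of Lemma~\ref{lem:psd}]
A column of the matrix of $C$ consists of $2KM$ vectors in $\R^m$, one for each
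class and each of the two monomials $1,\sigma$. By the remark on degrees after
\eqref{eq:S}, each of these vectors lies in $\mathcal F+\R\mathbf w$. This space
has dimension at most $28$, which gives the bound on the rank.

The kernel $\ip{\xi_i(\sigma)}{\xi_j(\tau)}$ is positive semidefinite, and
$\kappa h_1<1$. So it suffices to prove that
\[
R_{ij}=C_{ij}-(1-\kappa^2h_1^2)\ip{\xi_i(\sigma)}{\xi_j(\tau)}
\]
is positive semidefinite. We use its matrix of coefficients in the variables
$t,t'$, which is congruent to the one in $\sigma,\tau$. In these variables
\begin{equation}\label{eq:planar}
\kappa^2h_1^2\ip{\xi_i(\sigma)}{\xi_j(\tau)}=h_1^2\cos(\theta_P-\theta_Q)\,tt'+o(1).
\end{equation}
We estimate $R_{ij}$ in three cases.

If $I=J$, then \eqref{eq:C1} gives
\[
R_{ij}=h_1^2tt'+\tfrac12-\eta^2(1+tt')-E_I(t,t')+\eta^2A_{\alpha\beta}(1+tt')+o(1).
\]

If $P=Q$ and $b<b'$, write $h=h_P$. Then $s/\kappa=h^3(b-b')+\Delta+o(1)$, so
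\[
\mu(s/\kappa)^2=h^2+O(h^{-1}),\qquad \mu s/\kappa=O(h^{-1}),\qquad
r_{IJ}s=O(h^{-4}).
\]
Hence $L_{ij}=h^2tt'+O(h^{-1})$ and $S_{ij}(r_{IJ};\sigma)=O(h^{-1})$. Since
$h^{-1}\le\eta^{10}$,
\[
R_{ij}=(h_1^2-h_P^2)\,tt'+O(\eta^{10})+o(1).
\]

If $P<Q$, then $s=\sin(\theta_P-\theta_Q)+o(1)$. By \eqref{eq:mu},
$L_{ij}=h_1^2\cos(\theta_P-\theta_Q)\,tt'+o(1)$, and this cancels
\eqref{eq:planar}. By \eqref{eq:S} and \eqref{eq:r},
\[
R_{ij}=-\delta_{bb'}\,\eta h_P\sin^2(\theta_P-\theta_Q)\,t+o(1).
\]

Accordingly we write $R=R^{(1)}+R^{(2)}+R^{(3)}+R^{(4)}$, where for $I\le J$
\begin{align*}
R^{(1)}_{ij}&=\delta_{PQ}(h_1^2-h_P^2)\,tt',\\
R^{(2)}_{ij}&=\delta_{IJ}\bigl(\tfrac12-\eta^2+(h_P^2-\eta^2)tt'-E_I(t,t')\bigr)
-\delta_{bb'}\,\eta h_P\sin^2(\theta_P-\theta_Q)\,t,\\
R^{(3)}_{ij}&=\delta_{IJ}\,\eta^2A_{\alpha\beta}(1+tt'),
\end{align*}
and all entries of $R^{(4)}$ are $O(\eta^{10})+o(1)$.

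The kernel $R^{(1)}$ is positive semidefinite because $h_1\ge h_P$.

The kernel $R^{(2)}$ depends only on the classes, so it arises from a
$2KM\times2KM$ matrix by repeating rows and columns. In that matrix, divide the
row and the column that belong to the class $(P,b)$ and the monomial $t$ by
$h_P$. By \eqref{eq:Phi}, $E_I=g_Ptt'+O(\eta^2)$. The result is therefore a
diagonal matrix with entries $\frac12$ and $1$, plus a matrix with entries
$O(\eta)$. So $R^{(2)}$ is positive semidefinite.

Let $\widehat\Pi$ be the block diagonal matrix with $2KM$ blocks $\Pi$. Then
$R^{(3)}\succeq\eta^2\widehat\Pi$. The columns of $R-R^{(3)}$, $R^{(1)}$ and
$R^{(2)}$ consist of vectors from $\mathcal F$, so the same is true of
$R^{(4)}$. As $R^{(4)}$ is symmetric, $R^{(4)}=\widehat\Pi R^{(4)}\widehat\Pi$.
Its operator norm is $O(\eta^{10})+o(1)\le\eta^2$. Hence
$R^{(3)}+R^{(4)}\succeq0$.
\end{proof}

\subsection{The Poincar\'e--Miranda theorem}

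We use the following form of Brouwer's theorem \cite{Miranda}. Let
$\varphi_1,\dots,\varphi_n$ be continuous real functions on a box
$\prod_k[a_k,b_k]$. Suppose that for every $k$ the function $\varphi_k$ is
positive on one of the faces $\{x_k=a_k\}$, $\{x_k=b_k\}$ and negative on the
other. Then the functions have a common zero.

\begin{lemma}\label{lem:signs}
Let $i,j$ be a pair of one of the last three kinds in Table~1. At every point of
$\mathcal B$ the lines $X_i,X_j$ are nonparallel. The function
$\dist(X_i,X_j)^2-1$ is positive on one and negative on the other of the two
faces of $\mathcal B$ where the matched unknown is at an end of its interval.
\end{lemma}

\begin{proof}
\emph{The unknowns} (G). Let $I=J$ and $\alpha<\beta$, and put
$\gamma=2(g_P-G^I_{\alpha\beta})$. Then $\gamma\ge0.9$. By \eqref{eq:Y},
\eqref{eq:Z} and \eqref{eq:C1},
\begin{multline*}
\|X_i(\sigma)-X_j(\tau)\|^2=\|\xi_i(\sigma)-\xi_j(\tau)\|^2+\gamma tt'\\
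+2\eta^2(1-A_{\alpha\beta})(1+tt')+2\Phi_{Pbb}(t,t').
\end{multline*}
The second line has coefficients $O(\eta^2)$ in $t,t'$. In the notation of
\eqref{eq:quad}, the planar term has $a=\Delta^2$, $x=\Delta\sin\vartheta_i$,
$y=\Delta\sin\vartheta_j$ and $c=\cos\kappa\Delta$. So for the whole expression
\begin{align*}
a&=\Delta^2+O(\eta^2), &
x-y&=\kappa\bigl(\Delta^2\cos\theta_P+O(\eta^2)+o(1)\bigr),\\
x+y&=2\Delta\sin\theta_P+o(1), &
2(1-c)&=\kappa^2\bigl(\Delta^2+\gamma+O(\eta^2)+o(1)\bigr).
\end{align*}
Thus $|c|<1$, and \eqref{eq:dist} gives
\[
\dist(X_i,X_j)^2=\frac{\gamma\,\Delta^2\cos^2\theta_P}{\Delta^2+\gamma}+O(\eta^2)+o(1).
\]
The main term is strictly increasing in $\gamma$. It equals $1$ at
$\gamma=\Delta^2/(\Delta^2\cos^2\theta_P-1)$, which corresponds to the midpoint
of the interval in (G). At the two ends of the interval it therefore differs
from $1$ in opposite directions, by amounts independent of $\eta$ and $\kappa$.

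\medskip\noindent
\emph{The unknowns} (D). Let $P=Q$, $b<b'$ and $\alpha=\beta$. Write $h$, $T$, $D$
for $h_P$, $T_P$, $D_{Pbb'}$. In \eqref{eq:row} substitute $t=u-TD$ and
$t'=u'-cTD$. The expression becomes
\[
1+\kappa^{-2}q_c(u,u')-2\Phi_{Pbb'}(u-TD,\,u'-cTD).
\]
We have $c=1+o(1)$ and $1-c\ge1-\cos(\kappa h^3)\ge\kappa^2h^6/3$. Hence
\[
\kappa^{-2}q_c(u,u')\ge\kappa^{-2}(1-c)(u^2+u'^2)\ge\tfrac13h^6(u^2+u'^2).
\]
By \eqref{eq:Phi}, $\Phi_{Pbb'}(u-TD,u'-cTD)$ equals
\[
\eta^2T^2\bigl((b-D)(b'-D)+O(\eta^2)+o(1)\bigr)
+O(\eta^2T)\,u+O(\eta^2T)\,u'+O(\eta^2)\,uu' .
\]
So the quadratic part in $u,u'$ stays positive definite, and the lines are
nonparallel. The minimum differs from the value at $u=u'=0$ by
$O(\eta^4T^2h^{-6})$. Consequently
\[
\dist(X_i,X_j)^2=1-2\eta^2T^2\bigl((b-D)(b'-D)+O(\eta^2)+o(1)\bigr).
\]
The product $(b-D)(b'-D)$ is at least $\frac34$ at $D=b-\frac12$ and at most
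$-\frac14$ at $D=b+\frac12$.

\medskip\noindent
\emph{The unknowns} (F). Let $P<Q$ and $b=b'$. Write $F=F_{PQb\alpha\beta}$ and
$s_0=|\sin(\theta_P-\theta_Q)|$, so that $s_0\ge1/(3K)$. By \eqref{eq:Y} and
\eqref{eq:Z}, the expression \eqref{eq:cross} is
\[
W_{ij}+2S_{ij}(r_{IJ};\sigma)+2S_{ij}(p_{ij};\sigma)-2\kappa^2H_{ij}\sigma\tau .
\]
Put $p=r_{IJ}+p_{ij}$. By \eqref{eq:pij} and \eqref{eq:r}, $p=o(1)$ and
$r_{IJ}p_{ij}=\kappa^2F$. Lemma~\ref{lem:identity} turns the expression into
\[
1+q_c(\sigma-\sigma_0+p,\ \tau-\tau_0+cp)-2\kappa^2\bigl((1-c^2)F+H_{ij}\sigma\tau\bigr).
\]
Here $1-c^2=s_0^2+o(1)$, so $q_c$ is positive definite uniformly in $\kappa$.
Hence the lines are nonparallel, and
\[
\dist(X_i,X_j)^2=1-2\kappa^2\bigl(s_0^2F+H_{ij}\sigma_0\tau_0+o(1)\bigr).
\]
We have $|H_{ij}\sigma_0\tau_0|\le9m^2/s_0^2+o(1)$, while
$s_0^2B\ge10m^2/s_0^2$. So for $F=\pm B$ the bracket has the sign of $F$.
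\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta$, and then $\kappa$, so small that the finitely many estimates above
hold on all of $\mathcal B$. The inner products $\ip{X_i(\sigma)}{X_j(\tau)}$
depend continuously on the point of $\mathcal B$, and no two lines are parallel.
By \eqref{eq:dist}, the distances are continuous on $\mathcal B$. By
Lemma~\ref{lem:signs} and the Poincar\'e--Miranda theorem, the reduced system has
a root in $\mathcal B$. At this root all $KMm$ lines are pairwise at distance
$1$.
\end{proof}

\section{A construction for small dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $n=d-2$ and $\rho=1/\sqrt2$. Take a triangle $A_1A_2A_3$ in the plane, with
indices modulo $3$, and parametrize its side lines by
$\ell_k(r)=(1-r)A_k+rA_{k-1}$. For $1\le\alpha\le n$ let $\ell_{k\alpha}(r)$ be
the image of $\ell_k(r)$ under the rotation about $\ell_k(\rho)$ by the angle
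$\alpha\varepsilon$. For small $\varepsilon\neq0$ these $3n$ lines are pairwise
nonparallel. Attach to each of them the affine function
\[
y_{k\alpha}(r)=(1-r)\mathbf a_{k\alpha}+r\mathbf b_{k\alpha},\qquad
\mathbf a_{k\alpha},\mathbf b_{k\alpha}\in\R^n .
\]
For two of the lines, $i$ and $j$, let $\ell_i(r_{ij})=\ell_j(r_{ji})$ be their
common point, and put
\[
\varphi_{ij}=\|y_i(r_{ij})-y_j(r_{ji})\|^2 .
\]
These functions of $(\varepsilon,\mathbf a,\mathbf b)$ extend smoothly to
$\varepsilon=0$, where they are
\[
\|\mathbf a_{k\alpha}-\mathbf b_{k+1,\beta}\|^2
\qquad\text{and}\qquad
\|y_{k\alpha}(\rho)-y_{k\beta}(\rho)\|^2\quad(\alpha<\beta).
\]
All of them equal $1$ at $\mathbf a_{k\alpha}=0$,
$\mathbf b_{k\alpha}=\mathbf e_\alpha$. Their differentials at this point are
\[
2\ip{\dot{\mathbf b}_{k+1,\beta}-\dot{\mathbf a}_{k\alpha}}{\mathbf e_\beta}
\qquad\text{and}\qquad
2\rho\,\ip{\dot y_{k\alpha}(\rho)-\dot y_{k\beta}(\rho)}{\mathbf e_\alpha-\mathbf e_\beta}.
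\]
These can be given arbitrary values. Indeed, set
$\ip{\dot{\mathbf b}_{k\alpha}}{\mathbf e_\beta}=0$ for $\alpha\ge\beta$. The
values of the first kind determine the vectors $\dot{\mathbf a}_{k\alpha}$. The
value of the second kind with indices $k,\alpha,\beta$ then determines
$\ip{\dot{\mathbf b}_{k\alpha}}{\mathbf e_\beta}$, which occurs in no other
differential. By the implicit function theorem, for some small $\varepsilon\ne0$
the system $\varphi_{ij}=1$ has a solution at which its differential in
$(\mathbf a,\mathbf b)$ is onto. Fix this $\varepsilon$.

Now consider the lines $r\mapsto(\ell_i(r)/\delta,\ y_i(r))$ in $\R^2\times\R^n$.
Substituting $r=r_{ij}+\delta u$ on the first line of a pair and
$r=r_{ji}+\delta u'$ on the second, we see that their squared distance is
\[
\min_{u,u'}\Bigl(\|u\ell_i'-u'\ell_j'\|^2
+\|y_i(r_{ij})-y_j(r_{ji})+\delta(uy_i'-u'y_j')\|^2\Bigr).
\]
The direction vectors $\ell_i',\ell_j'$ are independent. So this is a smooth
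function of $(\delta,\mathbf a,\mathbf b)$, equal to $\varphi_{ij}$ at
$\delta=0$. A second application of the implicit function theorem gives, for
small $\delta>0$, a set of $3n$ lines in $\R^d$ at pairwise distance $1$.
\end{proof}

\section{Conclusions and open questions}

In $\R^3$, counting constants predicts the true maximum. In high dimensions it
does not even predict the order of magnitude: for the configurations of
Theorem~\ref{thm:main} with $K=m$ and $M=m^4$, the right side of
\eqref{eq:count} exceeds the left side by a factor of order $d^{1/5}$. Taking
products with $\R^{k-1}$ shows that, for every fixed $k\ge1$, the maximum number
of equidistant affine $k$-planes in $\R^d$ is also at least a constant times
$d^{6/5}$. In particular the answer to \cite[Question 10.1]{Li1} is not linear
for any $k\ge1$.

We have not determined the order of $N(d)$. The upper bound of \cite{SZ} is
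exponential, and we could neither prove nor disprove that $N(d)$ is bounded by a
polynomial. We have no reason to think that $6/5$ is the right exponent. It is
limited by the term $9K^2m^3$ in Theorem~\ref{thm:main}, which comes from making
the inner products \eqref{eq:Z} within a row independent of $\alpha$. Any saving
of a power in this term would raise the exponent.

The exact value of $N(d)$ is unknown for every $d\ge4$. It would also be
interesting to find the smallest dimension in which there is a configuration
with more lines than \eqref{eq:count} allows.

\end{document}
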